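\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}
\newtheorem{Rmk}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Entropy and intersection numbers]{Entropy and intersection numbers in the complement of a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct homeomorphisms of the sphere with zero topological entropy, preserving a Cantor set, under which geometric intersection numbers in the complement of the Cantor set grow faster than any prescribed sequence. We determine exactly when their mapping classes have representatives of class $C^r$, for $1\leq r\leq\infty$. This answers in the negative a question of Bavard, Calegari and Walker on the infimal entropy of a mapping class.
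\end{abstract}

\maketitle

\section{Introduction}

On a surface of finite type, the stretching of curves by a mapping class forces topological entropy on every homeomorphism in the class. It is natural to ask whether this remains true in infinite type. The basic example is the mapping class group $\Gamma$ of the plane minus a Cantor set, which acts on the ray graph, a Gromov hyperbolic graph of infinite diameter \cite{Bav}. We regard the plane as a sphere $S$ minus a point $o$, so that elements of $\Gamma$ are represented by homeomorphisms of a compact surface.

We show that in $\Gamma$, entropy places no bound at all on the growth of the geometric intersection number $i(\cdot,\cdot)$.

\begin{Thm}[= Theorem \ref{Thm:A}]\label{Thm:introA}
Let $N=(N_j)_{j\geq1}$ be any sequence of integers $N_j\geq2$. There are a class $\gamma_N\in\Gamma$ and simple closed curves $\alpha,\beta$ with the following properties.
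\begin{enumerate}
\item $\gamma_N$ is represented by a homeomorphism of $S$ with zero entropy.
\item $i(\gamma_N^n\alpha,\beta)\geq 2N_{\lfloor n/2\rfloor}$ for all $n\geq2$.
\item For every essential loop $\ell$ based at $o$, there is $k\geq0$ such that $i(\gamma_N^{n+k}\ell,\beta)\geq 2N_{\lfloor n/2\rfloor}$ for all large $n$.
\end{enumerate}
\end{Thm}

By (3), the growth cannot be avoided by a careful choice of the loop being iterated.

The theorem should be compared with two classical results. The first case below comes from the work of Bowen, Thurston and Fathi--Shub, and the second from Yomdin's bound on the growth of lengths.

\begin{Thm}[\cite{Bow,FLP,Yom}]\label{Thm:classical}
Let $f$ be an orientation-preserving homeomorphism of a closed oriented surface, preserving a compact set $K$. Let $\alpha,\beta$ be simple closed curves in the complement of $K$. If $K$ is finite, or if $f$ is a $C^\infty$ diffeomorphism, then intersection numbers in the complement of $K$ satisfy
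\begin{equation}\label{Growth}
\limsup_{n\to\infty}\frac1n\log i(f^n\alpha,\beta)\leq\htop(f).\tag{*}
\end{equation}
\end{Thm}

For $\gamma\in\Gamma$, let $h(\gamma)$ be the infimum of $\htop$ over all homeomorphisms representing $\gamma$. Let $h_r(\gamma)$ be the infimum over $C^r$ diffeomorphisms, where the embedding of the Cantor set is allowed to vary and $\inf\emptyset=\infty$.

Bavard, Calegari and Walker \cite{BCW} compare $h(\gamma)$ with the translation length of $\gamma$ on the ray graph. Their sharp inequality depends on a conjecture which holds for $C^\infty$ diffeomorphisms by Yomdin's theorem. In discussing how to make it unconditional, they point to the finite-type case of \eqref{Growth}, and they raise the following question.

\begin{Ques}[\cite{BCW}]\label{Ques:BCW}
Is the infimal entropy in a mapping class approximated by smooth representatives? That is, does $h(\gamma)=h_\infty(\gamma)$ hold for all $\gamma\in\Gamma$?
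\end{Ques}

Theorem \ref{Thm:introA} shows that \eqref{Growth} fails for homeomorphisms preserving a Cantor set. Our second result locates the regularity at which the failure stops.

\begin{Thm}[= Theorem \ref{Thm:B}]\label{Thm:introB}
Put $b=\limsup_{j\to\infty}\frac1j\log N_j$.
\begin{enumerate}
\item For $1\leq r<\infty$, the class $\gamma_N$ has a $C^r$ representative if and only if $b<\infty$.
\item It has a $C^\infty$ representative if and only if $b=0$.
\end{enumerate}
Whenever such a representative exists, it can be chosen with zero entropy.
\end{Thm}

Taking $N_j=4^j$, we obtain the following.

\begin{Cor}\label{Cor:main}
There are $\gamma\in\Gamma$ and simple closed curves $\alpha,\beta$ such that $i(\gamma^n\alpha,\beta)\geq2^n$ for all $n\geq2$, while
$$
h(\gamma)=h_r(\gamma)=0\quad\text{for every finite }r,\qquad h_\infty(\gamma)=\infty .
$$
Thus Question \ref{Ques:BCW} has a negative answer, and \eqref{Growth} fails in every finite regularity.
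\end{Cor}

The class in Corollary \ref{Cor:main} has no $C^\infty$ representative. We do not decide whether $h=h_\infty$ for those classes that have one. Our examples also do not contradict the inequality between entropy and translation length considered in \cite{BCW}.

Here is the reason for the failure of \eqref{Growth}. Two clusters of points of the Cantor set can start far apart, come very close, pass through each other like the teeth of two combs, and separate again. A curve running between the clusters is folded once for each tooth. Since there are infinitely many clusters available, a fresh pair can be used for each length of time. No orbit takes part twice, and no entropy is created.

Oscillations of small amplitude and high frequency near saddles are a classical source of examples in finite regularity. They go back to Misiurewicz \cite{Mis}, and to the example by which Yomdin \cite{Yom} showed that his $C^r$ bound on volume growth is sharp. We borrow this device. The new point is that the oscillations can be made homotopically essential by an invariant Cantor set which stays away from the initial curves. Diffeomorphisms that are not topologically conjugate to smoother ones were constructed by Harrison \cite{Har}. Theorem \ref{Thm:introB} excludes smoothing by conjugacy and isotopy together.

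\section{Preliminaries}

\subsection{Mapping classes and intersection numbers}
Let $K\subset S\setminus\{o\}$ be a Cantor set. Then $\Gamma$ is the group of orientation-preserving homeomorphisms of $S$ that fix $o$ and preserve $K$, modulo isotopy relative to $K\cup\{o\}$. Any two Cantor sets in the plane differ by an ambient homeomorphism, so we may choose $K$ as we like.

\begin{Def}\label{Def:rep}
A \emph{$C^r$ representative} of $\gamma\in\Gamma$ is a $C^r$ diffeomorphism $g$ of $S$ such that $\theta^{-1}g\theta$ represents $\gamma$ for some orientation-preserving homeomorphism $\theta$ of $S$ fixing $o$.
\end{Def}

In \cite{BCW} the Cantor set $\theta(K)$ is moreover smoothly embedded. Our nonexistence statements hold for every embedding.

A \emph{simple closed curve} is a Jordan curve in $S\setminus(K\cup\{o\})$. A \emph{loop} is a Jordan curve in $S\setminus K$ through $o$, and it is \emph{essential} if both of its sides meet $K$. Let $\beta$ be a simple closed curve, and let $\ell$ be a simple closed curve or a loop. Then $i(\ell,\beta)$ is the least number of intersection points of two transverse curves obtained from $\ell$ and $\beta$ by isotopies of $S$ fixing $K\cup\{o\}$.

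We will bound intersection numbers from below by means of winding numbers.

\begin{Def}
Let $\Pi$ be a surface homeomorphic to the plane. Let $D_1\subset\Pi$ be a closed disc or a properly embedded closed half-plane, and let $D_2\subset\Pi$ be a closed disc. A finite set $P\subset D_1\cap D_2$ is \emph{linked} by a finite set $Q\subset\Pi\setminus(D_1\cup D_2)$ if the following holds. For any distinct $p,p'\in P$, a closed path going from $p$ to $p'$ in $D_1$ and back in $D_2$ has nonzero winding number around some point of $Q$.
\end{Def}

The choice of paths is irrelevant, because $D_1$ and $D_2$ are simply connected and miss $Q$.

\begin{Lemma}\label{Lemma:link}
Suppose that $P$ is linked by $Q$ and $|P|\geq2$.
\begin{enumerate}
\item This remains true when $D_1$ and $D_2$ are moved by two independent isotopies of $\Pi$ fixing $P\cup Q$.
\item The points of $P$ lie in distinct path components of $D_1\cap D_2$.
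\item If $\partial D_1$ and $\partial D_2$ are transverse, they meet in at least $2|P|$ points.
\end{enumerate}
\end{Lemma}

\begin{proof}
The two isotopies move the closed path in the definition by a homotopy in $\Pi\setminus Q$. This gives (1). If $p$ and $p'$ were joined by a path in $D_1\cap D_2$, we could use it in both directions, and all winding numbers would vanish. This gives (2).

By (2), neither $D_i$ contains the other. In the transverse case, $D_1\cap D_2$ is a compact surface whose corners are the points of $\partial D_1\cap\partial D_2$. A boundary circle without corners would be all of $\partial D_1$ or of $\partial D_2$, and then one $D_i$ would contain the other. So each boundary circle alternates between arcs of $\partial D_1$ and of $\partial D_2$, and has at least two corners. Now (3) follows from (2).
\end{proof}

\subsection{Topological entropy}
We use two facts about entropy. The first is a consequence of Poincar\'e recurrence and the variational principle \cite{Wal}: a homeomorphism of a compact metric space has zero entropy if all of its recurrent points are fixed.

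The second is the reparametrization theorem of Yomdin and Gromov. For a map $g$ of $S$, write
$$
B_n(z,\eps)=\{z'\in S: d(g^kz,g^kz')\leq\eps\text{ for }0\leq k\leq n\},
$$
where $d$ is a Riemannian distance.

\begin{Thm}[\cite{Yom,Gro}; see also \cite{Buz}]\label{Thm:Yomdin}
Let $g$ be a $C^\infty$ diffeomorphism of $S$ and let $\eta>0$. There are $\eps>0$ and $L>0$ with the following property. Every ball $B_n(z,\eps)$ is covered by the images of at most $Le^{\eta n}$ maps $\psi:[0,1]^2\to S$ such that $g^k\circ\psi$ is $1$-Lipschitz for $0\leq k\leq n$.
\end{Thm}

\section{Growth of intersection numbers}

The following data will be used in the rest of the paper.

\subsection*{Notations}
\begin{itemize}
\item $S$ is the cylinder $\R\times\RP^1$, with coordinates $x\in\R$ and $y\in\R\cup\{\infty\}$, compactified by one point at each end. The point $o$ is the end $x\to-\infty$.
\item $a:\R\to[0,\infty)$ is smooth, and positive exactly on $(-1,1)$. The function $t(x)=\int_0^x d\xi/a(\xi)$ is a diffeomorphism $(-1,1)\to\R$, with inverse $x(t)$. On the annulus $A=(-1,1)\times\RP^1$ we write $\langle t,y\rangle$ for the point $(x(t),y)$, and similarly for products of sets.
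\item $C:\R\to\R$ is smooth, with $C(t)=0$ for $|t|\leq\frac14$ and $C(t)=|t|$ for $|t|\geq\frac12$. The function $C'(t(x))$ is constant near each end of $(-1,1)$. We extend it to a smooth function $c(x)$ supported in $[-2,2]$.
\item $I_j=[\frac1{4j+4},\frac1{4j+3}]\subset(0,\frac17]$ for $j\geq1$. We cut $I_j$ into $4N_j-1$ equal intervals, and call the even-numbered ones $J_{j,1},\ldots,J_{j,2N_j-1}$, from left to right. In each $J_{j,m}$ we choose a Cantor set $E_{j,m}$.
\item $w_j:\R\to[-2,2]$ is smooth, supported in the interior of $I_j$, and equal to $2(-1)^m$ on $J_{j,m}$. We take it to be a signed sum of disjointly supported, rescaled copies of one fixed bump function. Then
\begin{equation}\label{Deriv}
\sup|w_j^{(r)}|\leq L_r\,(j^2N_j)^r
\end{equation}
with $L_r$ independent of $j$.
\item $\kappa>0$ is a parameter, $\eps_j=e^{-\kappa j}$, and $W=\sum_{j\geq1}\eps_jw_j$. The function $W$ is continuous and supported in $[0,\frac17]$.
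\end{itemize}

Let $F$ be the time-one map of the smooth, compactly supported vector field $a(x)\partial_x+\kappa c(x)y\partial_y$ on the cylinder. On $A$ its iterates are
\begin{equation}\label{Flow}
F^n\langle t,y\rangle=\big\langle t+n,\;e^{\kappa(C(t+n)-C(t))}y\big\rangle .
\end{equation}
Let $\sigma$ be the homeomorphism of $S$ given by $\sigma\langle t,y\rangle=\langle t,y+W(t)\rangle$ on $A$, and by the identity elsewhere. Define
$$
f=F\circ\sigma,\qquad
K_j=\bigcup_{m=1}^{2N_j-1}\big\langle E_{j,m},(-1)^{m+1}\eps_j\big\rangle,\qquad
K=\overline{\bigcup_{j\geq1}\bigcup_{n\in\Z}f^n(K_j)} .
$$
The set $K_j$ consists of two combs, at heights $\eps_j$ and $-\eps_j$, and $\sigma$ exchanges their heights.

We will see that $K$ is a Cantor set, and we let $\gamma_N$ be the class of $f$. The curves $\alpha$ and $\beta$ are the boundaries of the rectangles
$$
D=[-\tfrac32,x(-\tfrac12)]\times[e^{-\kappa/2},e^{\kappa/2}],\qquad
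B=[x(\tfrac12),\tfrac32]\times[-e^{3\kappa/2},-e^{-\kappa/2}].
$$

\begin{Thm}\label{Thm:A}
With the notation above, the following statements hold.
\begin{enumerate}
\item $\htop(f)=0$.
\item $i(f^n\alpha,\beta)\geq 2N_{\lfloor n/2\rfloor}$ for all $n\geq2$.
\item For every essential loop $\ell$ there is $k\geq0$ such that $i(f^{n+k}\ell,\beta)\geq 2N_{\lfloor n/2\rfloor}$ for all large $n$.
\end{enumerate}
\end{Thm}

We first check that the statement makes sense.

\begin{Lemma}\label{Lemma:Cantor}
The set $K$ is an $f$-invariant Cantor set, disjoint from $\alpha$, $\beta$ and $o$. For $z\in K_j$, the orbit $f^n(z)$ tends to $(\pm1,\infty)$ as $n\to\pm\infty$.
\end{Lemma}

\begin{proof}
On $A$ the map $f$ raises $t$ by one, so an orbit visits the region $0\leq t\leq\frac17$ at most once. For $z=\langle t,\pm\eps_j\rangle\in K_j$ we have $\sigma(z)=\langle t,\mp\eps_j\rangle$. Hence \eqref{Flow} gives
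\begin{equation}\label{Orbit}
f^n(z)=
\begin{cases}
\langle t+n,\pm e^{\kappa(|t+n|-j)}\rangle & n\leq-1,\\
\langle t+n,\mp e^{\kappa(|t+n|-j)}\rangle & n\geq1.
\end{cases}
\end{equation}
This proves the last assertion.

Consider a convergent sequence of points of the sets $f^n(K_j)$, along which $(j,n)$ leaves every finite set. After passing to a subsequence, one of three cases occurs.
\begin{itemize}
\item If $n$ is constant, the limit is $\langle n,0\rangle$.
\item If $j$ is constant, the limit is $(\pm1,\infty)$.
\item If $j\to\infty$ and $|n|\to\infty$, then $t\to0$ in \eqref{Orbit}. The limit has $x=\pm1$ and $|y|\in e^{\kappa\Z}\cup\{0,\infty\}$.
\end{itemize}
So $K$ is the union of the sets $f^n(K_j)$ and of a countable set of points of these forms.

The set $K$ is compact, and it is perfect because each $K_j$ is. Its projection to the $x$-axis is a countable union of nowhere dense compact sets, so it contains no interval. Also, $K$ meets each circle $\{x\}\times\RP^1$ in a countable set. Thus $K$ is totally disconnected, and so it is a Cantor set.

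Finally, $|x|\leq1$ on $K$, and the functions $t$ and $\kappa^{-1}\log|y|$ are within $\frac17$ of an integer wherever they are finite on $K$. Therefore $K$ misses $\partial D$, $\partial B$ and $o$.
\end{proof}

We now describe what happens to the $j$-th pair of combs. Choose $t_m\in E_{j,m}$ for each $m$, and put
$$
P_j=\{\langle t_m,\eps_j\rangle: m\text{ odd}\},\qquad
Q_j=\{\langle t_m,-\eps_j\rangle: m\text{ even}\}.
$$
These are subsets of $K$, and $|P_j|=N_j$. Consider the rectangle
$$
R_j=\langle I_j,[-3\eps_j,\eps_j]\rangle
$$
and the two arcs in it
$$
\Sigma_j=\langle I_j,\eps_j\rangle,\qquad
\Sigma_j'=\sigma^{-1}\langle I_j,-\eps_j\rangle=\{\langle t,-\eps_j-\eps_jw_j(t)\rangle: t\in I_j\}.
$$

\begin{Lemma}\label{Lemma:comb}
Let $j\geq1$ and $\delta\in\{0,1\}$.
\begin{enumerate}
\item Both arcs contain $P_j$. For distinct $p,p'\in P_j$, the closed path from $p$ to $p'$ along $\Sigma_j$ and back along $\Sigma_j'$ has winding number $\pm1$ around some point of $Q_j$.
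\item The disc $f^j(D)$ contains $\Sigma_j$ and misses $Q_j$.
\item The disc $f^{-j-\delta}(B)$ contains $\Sigma_j'$ and misses $Q_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over $t_m$, the arc $\Sigma_j'$ has height $\eps_j$ if $m$ is odd, and height $-3\eps_j$ if $m$ is even. So it contains $P_j$. Let $p,p'$ correspond to odd indices $m<m'$, and let $q=\langle t_{m+1},-\eps_j\rangle$. Both arcs are graphs over $I_j$. The arc $\Sigma_j$ passes above $q$, and $\Sigma_j'$ passes below $q$. This proves (1).

On $R_j$ we have $f^{-n}=F^{-n}$ for $n\geq0$. Hence for $t\in I_j$ and $k\geq0$,
\begin{equation}\label{Back}
f^{-j-k}\langle t,\pm\eps_j\rangle=\langle t-j-k,\pm e^{\kappa(k-t)}\rangle .
\end{equation}
For $k=0$, this point lies in $D$ if the sign is positive, and outside $D$ if it is negative. This proves (2).

Similarly $f^n=F^n\circ\sigma$ on $R_j$ for $n\geq1$. So
$$
f^{j+\delta}(\Sigma_j')=\{\langle t+j+\delta,-e^{\kappa(\delta+t)}\rangle:t\in I_j\}\subset B .
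$$
By \eqref{Orbit}, the points of $f^{j+\delta}(Q_j)$ have $y>0$, so they lie outside $B$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
(1) No point of $A$ is recurrent, since $f$ raises $t$ by one. For $|x|\geq1$ we have $f(x,y)=(x,e^{\kappa c(x)}y)$, and the two ends are fixed. So every recurrent point is fixed, and $\htop(f)=0$.

(2) Write $n=2j+\delta$ with $\delta\in\{0,1\}$. Take $\Pi=S\setminus\{o\}$, $D_1=f^j(D)$ and $D_2=f^{-j-\delta}(B)$. By Lemma \ref{Lemma:comb}, the set $P_j$ is linked by $Q_j$. As $P_j\cup Q_j\subset K$, Lemma \ref{Lemma:link} gives
$$
i(f^n\alpha,\beta)=i(f^j\alpha,f^{-j-\delta}\beta)\geq2N_j .
$$

(3) The loop $\ell$ may have both combs on the same side. We pass to a covering space in which it separates them.

Let $G$ be the closed disc bounded by $\ell$ that contains the point $(-1,\infty)\in K$. The open set $S\setminus G$ meets $K$, so it contains a point $z$ of some iterate of some $K_{j'}$. In particular $z\in A$. Choose $k\geq0$ and $\rho>0$ such that
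$$
O=\{(x,y):|x+1|\leq\rho,\ e^{\kappa(k-1)}\leq|y|\leq\infty\}\subset G,
$$
and such that the $x$-coordinate of $z$ exceeds $-1+\rho$.

Let $n=2j+\delta$. Denote by $R,\Sigma,\Sigma',P,Q$ the images of $R_j,\Sigma_j,\Sigma'_j,P_j,Q_j$ under $f^{-j-k}$, and put $B'=f^{-n-k}(B)$. By Lemma \ref{Lemma:comb}, the disc $B'$ contains $\Sigma'$ and misses $Q$. For large $j$ the following also hold.
\begin{itemize}
\item The disc $R$ lies in the region $-1<x<-1+\rho$. In particular $z\notin R$.
\item $\Sigma\cup Q\subset O$, by \eqref{Back}.
\item $z\notin B'$, because $f^{n+k}(z)$ tends to $(1,\infty)\notin B$.
\end{itemize}

Let $\pi:\Pi\to S\setminus\{o,z\}$ be the universal covering. Choose a lift $\widetilde R$ of $R$, and use tildes for the lifts of subsets of $R$ to $\widetilde R$. The set $G\setminus\{o\}$ lifts to disjoint, properly embedded closed half-planes. Let $D_1$ be the one containing $\widetilde\Sigma$. Let $D_2$ be the lift of $B'$ containing $\widetilde\Sigma'$. Then $D_2$ misses $\widetilde Q$.

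We claim that $D_1$ misses $\widetilde Q$ too. Let $q\in Q$, and let $q^+\in\Sigma$ be the point with the same $x$-coordinate. These points cut the circle $\{x\}\times\RP^1$ into two arcs. The arc through $y=0$ lies in $R$, and the arc through $y=\infty$ lies in $O\subset G$. Lift both arcs starting from $\widetilde q^{\,+}$. The first lift ends at $\widetilde q$. The second ends at the unique point of $D_1$ over $q$. The circle separates $o$ from $z$, so it is not contractible in $S\setminus\{o,z\}$, and the two endpoints differ. This proves the claim.

By Lemma \ref{Lemma:comb}(1), applied inside $\widetilde R$, the set $\widetilde P$ is linked by $\widetilde Q$. An isotopy of $S$ fixing $K\cup\{o\}$ lifts to an isotopy of $\Pi$ fixing $\pi^{-1}(K)$. So by Lemma \ref{Lemma:link}, whenever $\ell$ and $\partial B'$ are moved into transverse position, the corresponding lifts $\partial D_1$ and $\partial D_2$ meet in at least $2N_j$ points. Since $\pi$ is injective on $\partial D_2$, we obtain
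\[
i(f^{n+k}\ell,\beta)=i(\ell,\partial B')\geq2N_j .\qedhere
\]
\end{proof}

\section{Smooth representatives}

We now vary the parameter $\kappa$, and indicate it by a superscript.

\begin{Lemma}\label{Lemma:kappa}
The homeomorphism $\theta(x,y)=(x,\operatorname{sgn}(y)|y|^\kappa)$ of $S$ takes $K^{(1)}$ to $K^{(\kappa)}$, and $\theta f^{(1)}\theta^{-1}$ is isotopic to $f^{(\kappa)}$ relative to $K^{(\kappa)}\cup\{o\}$.
\end{Lemma}

\begin{proof}
The first assertion follows from the definition of $K_j$ and from \eqref{Orbit}. The map $\theta$ multiplies $\log|y|$ by $\kappa$, so it conjugates $F^{(1)}$ to $F^{(\kappa)}$.

It remains to compare $\theta\sigma^{(1)}\theta^{-1}$ with $\sigma^{(\kappa)}$. Both have the form $(x,y)\mapsto(x,u_x(y))$, where $u_x$ is an increasing homeomorphism of $\R$ depending continuously on $x$, and $u_x$ is the identity unless $x\in x(I_j)$ for some $j$. The points of $K^{(\kappa)}$ with $t\in I_j$ are those of $K_j^{(\kappa)}$, and on them both maps change the sign of $y$. So the two maps agree on $K^{(\kappa)}$. Linear interpolation between the two families $u_x$ gives the required isotopy.
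\end{proof}

Thus all the maps $f^{(\kappa)}$ represent the same class $\gamma_N$, in the sense of Definition \ref{Def:rep}.

\begin{Thm}\label{Thm:B}
Put $b=\limsup_{j\to\infty}\frac1j\log N_j$.
\begin{enumerate}
\item For $1\leq r<\infty$, the class $\gamma_N$ has a $C^r$ representative if and only if $b<\infty$.
\item It has a $C^\infty$ representative if and only if $b=0$.
\end{enumerate}
Whenever such a representative exists, it can be chosen with zero entropy.
\end{Thm}

\begin{proof}
\emph{Existence.} The function $W$ is smooth away from $0$. Suppose $\kappa>rb$. Then $e^{-\kappa j}(j^2N_j)^r\to0$, so by \eqref{Deriv} the derivatives of $W$ of order at most $r$ tend to zero at $0$. Hence $W$ is of class $C^r$. Translations act smoothly on $\RP^1$, so $\sigma$ is a $C^r$ diffeomorphism, and so is $f^{(\kappa)}$. It has zero entropy by Theorem \ref{Thm:A}, and it represents $\gamma_N$ by Lemma \ref{Lemma:kappa}. If $b<\infty$, such a $\kappa$ exists for each finite $r$. If $b=0$, then $\kappa=1$ works for all $r$ at once.

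\smallskip
For the converses, let $g$ be a representative of $\gamma_N$, with $\theta$ as in Definition \ref{Def:rep}. Then $g$ is isotopic to $\theta f\theta^{-1}$ relative to $\theta(K)\cup\{o\}$. In particular the two maps agree on $\theta(K)$.

\smallskip
\emph{If $g$ is $C^1$, then $b<\infty$.} Choose smooth curves $\alpha'$ and $\beta'$ isotopic to $\theta(\alpha)$ and $\theta(\beta)$. Foliate a thin annulus around $\beta'$ by parallel curves $\beta'_s$, $0\leq s\leq1$. For almost every $s$, the curve $g^{2j}(\alpha')$ is transverse to $\beta'_s$, and then meets it at least $2N_j$ times by Theorem \ref{Thm:A}(2). Integrating over $s$, we find a constant $L'$ such that
$$
2N_j\leq L'\operatorname{length}(g^{2j}\alpha')\leq L'\,\|Dg\|_\infty^{2j}\operatorname{length}(\alpha')
$$
for all $j$. Hence $b<\infty$.

\smallskip
\emph{If $g$ is $C^\infty$, then $b=0$.} Fix $\eta>0$, and let $\eps$ be given by Theorem \ref{Thm:Yomdin}. Put $U_j=\theta f^{-j}(P_j)$, a subset of $\theta(K)$ with $N_j$ elements.

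By \eqref{Orbit}, the points of $f^n(P_j)$ all have the same sign of $y$, and their values of $t$ and of $\kappa^{-1}\log|y|$ differ by at most the length of $I_j$. The maps $t\mapsto x(t)$ and $s\mapsto\pm e^{\kappa s}\in\RP^1$ are uniformly continuous. So the diameter of $f^n(P_j)$ tends to zero as $j\to\infty$, uniformly in $n$. The same is then true of
$$
g^n(U_j)=\theta f^{n-j}(P_j).
$$
Therefore, for large $j$, the set $U_j$ lies in a single ball $B_{2j}(z,\eps)$ for $g$.

Let $\rho>0$ be smaller than the distance from $\theta(K)$ to $\theta(\alpha\cup\beta)$. Subdivide the squares in Theorem \ref{Thm:Yomdin} into squares of diameter at most $\rho$. This covers $U_j$ by at most $L''e^{2\eta j}$ path-connected sets $Z$ such that both $Z$ and $g^{2j}(Z)$ have diameter at most $\rho$. Here $L''$ does not depend on $j$. By Lemma \ref{Lemma:comb}, we have $U_j\subset\theta(K\cap D)$ and $g^{2j}(U_j)\subset\theta(K\cap B)$. By the choice of $\rho$, every $Z$ that meets $U_j$ is therefore contained in
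$$
Y_j=\theta(D)\cap g^{-2j}\theta(B).
$$

On the other hand, Lemma \ref{Lemma:comb} shows that $U_j$ is linked by $\theta f^{-j}(Q_j)$ with respect to the discs $\theta(D)$ and $\theta f^{-2j}(B)$. The second disc is carried to $g^{-2j}\theta(B)$ by an isotopy fixing $\theta(K)\cup\{o\}$. By parts (1) and (2) of Lemma \ref{Lemma:link}, the points of $U_j$ lie in distinct path components of $Y_j$. So each $Z$ contains at most one of them, and
$$
N_j\leq L''e^{2\eta j}
$$
for all large $j$. Thus $b\leq2\eta$. Since $\eta$ was arbitrary, $b=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
For $N_j=4^j$ we have $2N_{\lfloor n/2\rfloor}\geq2^n$ and $0<b<\infty$. Apply Theorems \ref{Thm:A} and \ref{Thm:B}.
\end{proof}

\begin{Rmk}
The curve $\beta$ in Theorem \ref{Thm:A}(3) can be replaced by a loop. Let $\ell'$ be a loop obtained by dragging $\beta$ to $o$ along an arc. Pushing $\ell'$ off $o$ recovers $\beta$, and creates at most two new intersections with any loop $\ell$. So $i(\ell,\ell')\geq i(\ell,\beta)-2$, where intersections of two loops are counted away from $o$.
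\end{Rmk}

\begin{Rmk}
The same behaviour occurs for classes with positive translation length on the ray graph. The map $f$ is supported in a closed disc $\Delta\subset S\setminus\{o\}$ whose interior contains $K\cup D\cup B$. Choose three more disjoint discs, and enlarge $K$ by a Cantor set in each. Let $\varphi$ be a $C^\infty$ diffeomorphism that is the identity near the four discs and near $o$, and whose class on their complement is pseudo-Anosov. Such a class has positive translation length \cite{BW}. So does $\varphi f$, since it acts like $\varphi$ on loops in that complement.

The map $\varphi f$ has the finite entropy $\htop(\varphi)$, which does not depend on $N$. Its iterates agree with those of $f$ on $\Delta$, so they still satisfy the bound of Theorem \ref{Thm:A}(2).
\end{Rmk}

\end{document}
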